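\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{On odd covers of cliques and joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The odd cover problem of Babai and Frankl asks how few complete bipartite graphs can cover each edge of $K_n$ an odd number of times. Buchanan, Clifton, Culver, Frankl, Nie, Ozeki, Rombach, and Yin showed that the answer is $\lceil n/2\rceil$ when $n\ge 3$ is odd or $n\equiv 18\pmod{24}$. We give a short, self-contained proof. The lower bound is a single parity argument, valid for all $n\ge2$. Both upper bounds follow by splitting $K_n$ into two or three edge-disjoint graphs and applying one lemma. With no extra work, the proof handles every $n\ge3$ for which the answer is $\lceil n/2\rceil$.
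\end{abstract}

\maketitle

\section{Introduction}

By the Graham--Pollak theorem~\cite{GP}, the edges of $K_n$ cannot be partitioned into fewer than $n-1$ bicliques (complete bipartite graphs). Babai and Frankl~\cite{BF} asked what happens if each edge need only be covered an odd number of times. Following~\cite{first}, call a family of bicliques an \emph{odd cover} of a graph $G$ if the pairs of vertices that it covers an odd number of times are exactly the edges of $G$. The least size of such a family is denoted by $b_2(G)$.

Babai and Frankl obtained $b_2(K_n)\ge\lfloor n/2\rfloor$ from the rank of the adjacency matrix. Radhakrishnan, Sen, and Vishwanathan~\cite{RSV} showed that equality holds for infinitely many even $n$. Buchanan et al.~\cite{first} raised the lower bound to $\lceil n/2\rceil$ and showed that it is attained when $n\equiv0,\pm1\pmod 8$. Our subject is the main result of a subsequent paper. Its odd case was found independently by Leader and Tan~\cite{LT}.

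\begin{thm}[{\cite[Theorems 11 and 14]{source}}]\label{thm:source}
If $n\ge3$ is odd or $n\equiv18\pmod{24}$, then $b_2(K_n)=\lceil n/2\rceil$.
\end{thm}

The existing proof has three separate parts. For odd $n$, the rank bound falls one short, and the lower bound is quoted from~\cite{first}. The upper bound for odd $n$ comes from an inductive construction in~\cite{source}, or from a cover of the complete $3$-graph in~\cite{LT}. For $n\equiv18\pmod{24}$, the problem is translated into three parity conditions on the rows of a $\{0,\pm1\}$-matrix, and these are checked case by case for a block matrix. Huang, Yang, and Chen~\cite{HYC} recently reached all $n\equiv2\pmod8$ with $n\ge18$. They take that matrix as given, delete rows and columns in a further case analysis, and use a finite field construction for $n=26$.

We prove the following statement, which contains Theorem~\ref{thm:source}, without appeal to any of these results.

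\begin{thm}\label{thm:main}
Let $n\ge3$. Then $b_2(K_n)=\lceil n/2\rceil$ in each of the following cases:
\begin{enumerate}
\item[\textit{(i)}] $n$ is odd;
\item[\textit{(ii)}] $n\equiv0\pmod8$;
\item[\textit{(iii)}] $n\equiv2\pmod8$ and $n\ge18$.
\end{enumerate}
\end{thm}

These values are known, and it is shown in~\cite{HYC} that $b_2(K_n)=n/2+1$ for every other $n\ge3$. Our contribution is the proof. The point is that the bicliques used for odd cliques also settle the even cases, once they are built from a regular tournament. The matrix and its row conditions are then no longer needed.

We write $(X,Y)$ for the biclique whose parts are the disjoint sets $X$ and $Y$, and $G+H$ for a disjoint union. We will use the fact that if the edges of $G$ are partitioned among several graphs, then odd covers of those graphs together form an odd cover of $G$.

Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:joins} contains the only construction. In Section~\ref{sec:cliques} we deduce Theorem~\ref{thm:main}, and then note that the same two arguments apply to disjoint unions of odd cliques.

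\section{Even Intersections}\label{sec:lower}

We start with a direct proof of the lower bound from~\cite{first}. As in Tverberg's proof~\cite{Tv} of the Graham--Pollak theorem, we solve an underdetermined linear system. Here we leave one part of one biclique out of the system.

\begin{prop}\label{prop:lower}
If $n\ge2$, then $b_2(K_n)\ge\lceil n/2\rceil$.
\end{prop}

\begin{proof}
Suppose that $(X_1,Y_1),\dots,(X_k,Y_k)$ is an odd cover of $K_n$ with $2k<n$. Note that $k\ge1$. Fewer than $n$ homogeneous linear equations in $n$ unknowns over $\mathbb F_2$ have a nonzero solution. Hence some nonempty set $W$ of vertices has even intersection with each of the $2k$ sets
\[
V(K_n),\ Y_1,\ X_2,\ Y_2,\ \dots,\ X_k,\ Y_k .
\]
Each $v\in W$ has an odd number of neighbors in $W$, so some biclique joins $v$ to an odd number of vertices of $W$. The only part that can meet $W$ in an odd number of vertices is $X_1$. Therefore $|W\cap X_1|$ is odd and every $v\in W$ lies in $Y_1$. This contradicts $X_1\cap Y_1=\varnothing$.
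\end{proof}

\section{Joins}\label{sec:joins}

For pairwise disjoint sets $P,Q,A,B$, let $H(P,Q;A,B)$ be the graph whose edges are
\begin{itemize}
\item the pairs inside $P$ and the pairs inside $Q$,
\item the pairs between $P\cup Q$ and $A\cup B$, and
\item the pairs between $A$ and $B$.
\end{itemize}
This is the join of two disjoint cliques with a biclique.

\begin{lem}\label{lem:join}
Let $|P|=|Q|=t$. If $A=\varnothing$ or $t\equiv3\pmod4$, then $H(P,Q;A,B)$ has an odd cover by $t$ bicliques.
\end{lem}

\begin{proof}
Write $P=\{p_1,\dots,p_t\}$ and $Q=\{q_1,\dots,q_t\}$, and choose a tournament on $\{1,\dots,t\}$. If $A=\varnothing$, any tournament will do. Otherwise, let $i\to j$ when $j-i\in\{1,\dots,(t-1)/2\}$ modulo $t$, so that every indegree and outdegree is the odd number $(t-1)/2$. For $1\le i\le t$, put
\[
X_i=A\cup\{p_i,q_i\},\qquad
Y_i=B\cup\{p_j: i\to j\}\cup\{q_j: j\to i\}.
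\]

A pair in $P\cup Q$ with indices $i$ and $j$ can be covered only by the $i$th or the $j$th biclique. The pair $p_iq_i$ is not covered. For $i\ne j$ we have:
\[
\begin{array}{c|c|c|c}
\text{pair}&\text{in $(X_i,Y_i)$ when}&\text{in $(X_j,Y_j)$ when}&\text{times covered}\\ \hline
p_ip_j& i\to j& j\to i& 1\\
q_iq_j& j\to i& i\to j& 1\\
p_iq_j& j\to i& j\to i& 0\text{ or }2
\end{array}
\]
A vertex of $P\cup Q$ lies in exactly one $X_i$, so it is joined once to each vertex of $B$. If $A\neq\varnothing$, it also lies in exactly $(t-1)/2$ of the sets $Y_i$, so it is joined an odd number of times to each vertex of $A$. Any pair between $A$ and $B$ is covered $t$ times, and $t$ is odd if there is such a pair. No pair inside $A$ or inside $B$ is covered.
\end{proof}

The ingredients of this construction have appeared before. For a transitive tournament and $A=\varnothing$, these are the bicliques of \cite[Theorems 7 and 11]{source}. With $A=B=\varnothing$, they consist of two of the three classes of the tripartitions that Leader and Tan~\cite{LT} obtain from a skew-symmetric sign pattern. The block $C$ in the matrix of \cite[Theorem 14]{source} is the sign pattern of a regular tournament, although it is used there to form different bicliques.

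\section{Cliques}\label{sec:cliques}

By Proposition~\ref{prop:lower}, Theorem~\ref{thm:main} requires only an odd cover by $\lceil n/2\rceil$ bicliques in each case.

\subsection{Odd cliques}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $n=2t+1$, and split the vertices into $P$, $Q$, $\{u\}$ with $|P|=|Q|=t$. The graph $H(P,Q;\varnothing,\{u\})$ and the biclique $(P,Q)$ partition the edges of $K_n$. By Lemma~\ref{lem:join}, $t+1$ bicliques suffice.
\end{proof}

\subsection{Even cliques}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $n=2t+2$, so that $t\equiv3\pmod4$. Split the vertices into $P$, $Q$, $\{u\}$, $\{w\}$ with $|P|=|Q|=t$. The graph $H(P,Q;\{u\},\{w\})$ and the biclique $(P,Q)$ partition the edges of $K_n$, so again $t+1$ bicliques suffice.
\end{proof}

In both cases we spent an extra biclique on the edges between $P$ and $Q$. In the last case there are three pairs $(P,Q)$, and each receives these edges for free by serving as $(A,B)$ for the pair before it. The idea of three cyclically linked groups is taken from the block matrix of~\cite{source}. Blocks of unequal sizes occur in~\cite{HYC}.

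\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
The positive integers $t_0=t_1=3$ and $t_2=n/2-6$ are all congruent to $3$ modulo $4$, and their sum is $n/2$. Split the vertices into six sets $P_r,Q_r$, $r\in\mathbb Z_3$, with $|P_r|=|Q_r|=t_r$. The three graphs
\[
H_r=H(P_r,Q_r;P_{r+1},Q_{r+1}),\qquad r\in\mathbb Z_3,
\]
partition the edges of $K_n$. Indeed, an edge inside $P_r$, inside $Q_r$, or between $P_r\cup Q_r$ and $P_{r+1}\cup Q_{r+1}$ lies only in $H_r$, and an edge between $P_r$ and $Q_r$ lies only in $H_{r-1}$. By Lemma~\ref{lem:join}, $t_0+t_1+t_2=n/2$ bicliques suffice.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:source}.

\subsection{Unions of odd cliques}

The odd case of Theorem~\ref{thm:source} is extended in~\cite{source} to disjoint unions. We close by recovering that extension. The cover below is the one used there, but the lower bound no longer needs even cores or rank computations.

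\begin{thm}[{\cite[Theorem 12]{source}}]
Let $G=K_{2m_1+1}+\dots+K_{2m_\ell+1}$, where $m_1,\dots,m_\ell$ are positive integers with sum $m$. Then $b_2(G)=m+1$.
\end{thm}

\begin{proof}
Suppose that $G$ has an odd cover by $k\le m$ bicliques. In the proof of Proposition~\ref{prop:lower}, replace $V(K_n)$ by the vertex sets of the $\ell$ components. This gives $2k-1+\ell$ equations in $2m+\ell$ unknowns, so a nonempty solution $W$ exists. Every vertex of $W$ again has an odd number of neighbors in $W$, and the same contradiction follows.

For the upper bound, split the $r$th component into $P_r$, $Q_r$, $\{u_r\}$ with $|P_r|=|Q_r|=m_r$. Let $P=\bigcup_r P_r$ and $Q=\bigcup_r Q_r$, and put
\[
H_r=H\bigl(P_r,Q_r;\varnothing,\{u_r\}\cup(P\setminus P_r)\bigr).
\]
Each edge of $G$ lies in exactly one of $H_1,\dots,H_\ell$ and $(P,Q)$. For $r\ne s$, a pair between $P_r$ and $P_s$ lies in just $H_r$ and $H_s$, and a pair between $Q_r$ and $P_s$ lies in just $H_r$ and $(P,Q)$. No other nonedge of $G$ occurs. Thus $(P,Q)$, together with the $m$ bicliques that Lemma~\ref{lem:join} provides for $H_1,\dots,H_\ell$, is an odd cover of $G$.
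\end{proof}

\end{document}
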